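# Arbitrarily large soliton amplification by high-wavenumber dissipation in one-dimensional shallow-water waves

Claude

*Autonomous unpublished manuscript*

## Abstract

Recent simulations of the Kaup–Boussinesq system indicate that damping the smallest scales of a wave field can turn one soliton into a dominant "champion". We prove that high-wavenumber damping does produce champion solitons in this system, and that the amplification can be arbitrarily large. The proof applies when nonlinearity and dispersion have a common small size $\varepsilon$, and covers times of order $\varepsilon^{-2}$. We first obtain an energy balance valid for arbitrary band-limited waves, random or not. It shows that the damping transfers energy from the shorter to the longer of two counter-propagating waves. We then show that a weak soliton hidden in an opposing wave train grows by an explicit law. For a filter with a threshold, its final height can exceed the initial maximum of the whole field by any prescribed factor. For a steep power-law filter, it exhausts the train and reaches a height given in closed form. Both results hold for open sets of data, and neither requires soliton collisions.

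## 1. Introduction

Solitary waves in shallow water owe their persistence to a balance between steepening and dispersion. In integrable models they also survive collisions unchanged (Zabusky & Kruskal 1965). The Kaup–Boussinesq (KB) system is such a model for waves travelling in both directions (Kaup 1975). Each of its solitons corresponds to a conserved eigenvalue, so none can grow.

Perturbations remove this constraint. In conservative non-integrable equations, energy can collect in one dominant soliton (Zakharov *et al.* 1988; Jordan & Josserand 2000), whereas dissipation usually weakens solitons (Kivshar & Malomed 1989). Simonis, Nazarenko, Shatah & Pan (2026), hereafter SNSP, found numerically that a high-wavenumber filter has the opposite effect on random KB waves. A champion soliton appeared in each direction, with a crest about three times the significant wave height. Their evidence is computational, and it provides neither a growth law nor the attainable amplification.

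The idea that losses in one wave can feed another is older. Phillips (1963) and Longuet-Higgins (1969) studied energy exchange between long waves and dissipating short waves, and Hasselmann (1971) found net attenuation in their model. Balk (1996) described how long waves drive short ones towards the dissipative range. Instability caused by damped sidebands is known for water waves (Bridges & Dias 2007) and in optics (Perego, Turitsyn & Staliunas 2018). On the rigorous side, Kuksin & Piatnitski (2008) developed averaging for the damped-driven Korteweg–de Vries (KdV) equation. Westdorp & Hupkes (2024) proved large amplification of a KdV soliton under an imposed gain. We know of no proof that damping alone can amplify a shallow-water soliton by a large factor.

Our aim is to give such a proof for the dissipated KB system. Theorem 1 shows that a soliton can be amplified by any factor, and gives its growth law for two families of filters, one of which is that of SNSP. Theorem 2 identifies the responsible energy transfer for arbitrary band-limited data.

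We stress that these are asymptotic results. Theorem 1 concerns a sea dominated by one wave train opposing the soliton. It does not cover the particular simulations of SNSP, which have equal energy in the two directions.

## 2. The KB system & averaging procedure

We take the system of SNSP with equal nonlinearity and dispersion parameters, $\alpha=\beta=\varepsilon$:

$$
\eta_t+u_x+\varepsilon(\eta u)_x+\tfrac{\varepsilon}{3}u_{xxx}=-D\eta,\qquad u_t+\eta_x+\varepsilon uu_x=-Du. \tag{2.1}
$$

The elevation $\eta$ and velocity $u$ have period $L$ and zero mean. We write $v=\sum_k v_ke^{ikx}$, where $k$ runs over multiples of $k_L=2\pi/L$. The symbols $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2$ over one period.

The filter $D$ multiplies $v_k$ by $D_k=D_{-k}$. Fix $d>0$ and a lattice wavenumber $k_c\ge2k_L$. We call the filter *admissible* if

$$
0\le D_k\le\varepsilon^3\quad(|k|\le k_c),\qquad D_k\ge dk^4\quad(|k|>k_c). \tag{2.2}
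$$

Let $\mathcal V$ be the finite-dimensional space of real functions with modes $0<|k|\le k_c$, and let $\Pi$ be the orthogonal projection onto it. Initial data are taken in $\mathcal V\times\mathcal V$.

In the variables $r=(\eta+u)/2$ and $l=(\eta-u)/2$, the system becomes

$$
r_t+r_x+\varepsilon f_x=-Dr,\qquad l_t-l_x-\varepsilon g_x=-Dl, \tag{2.3}
$$

$$
f=\tfrac34r^2-\tfrac12rl-\tfrac14l^2+\tfrac16(r-l)_{xx},\qquad g=\tfrac34l^2-\tfrac12rl-\tfrac14r^2+\tfrac16(l-r)_{xx}.
$$

For $D=0$ it conserves

$$
H=\int\Big[r^2+l^2+\tfrac{\varepsilon}{2}(r+l)(r-l)^2-\tfrac{\varepsilon}{6}(r_x-l_x)^2\Big]dx,\qquad P=\int(r^2-l^2)\,dx,
$$

and $\nabla H=2(r+\varepsilon f,\,l+\varepsilon g)$. On $\mathcal V$ we also define

$$
h(V)=\int\big(\tfrac14V^3-\tfrac1{12}V_x^2\big)dx,\qquad \nabla h(V)=\Pi\big(\tfrac34V^2+\tfrac16V_{xx}\big).
$$

Without damping, (2.1) is linearly ill-posed at $k^2>3/\varepsilon$, so existence is part of what must be proved.

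**Proposition 1.** *Fix $L,k_c,d,R_0$ and $\tau_*$. Let $\varepsilon$ be small, let the filter be admissible, and let the data satisfy $\|r\|^2+\|l\|^2\le R_0^2$. Then the solution exists for $0\le t\le\tau_*/\varepsilon^2$, and uniformly in $x$ and $t$*

$$
r=V(x-t,t)+O(\varepsilon),\qquad l=W(x+t,t)+O(\varepsilon).
$$

*Here $V,W\in\mathcal V$ are bounded and satisfy*

$$
(V,W)_t=\varepsilon X_0+\varepsilon^2X_1+R,\qquad X_0=\big(-\partial_x\nabla h(V),\ \partial_x\nabla h(W)\big), \tag{2.4}
$$

*with $|R|\le C(\varepsilon^3+\varepsilon^2e^{-\sigma t})$ and $\sigma=dk_c^4$. The field $X_1(V,W)$ is polynomial, has bounded coefficients, and commutes with independent translations of $V$ and $W$. All bounds are uniform over admissible filters.*

The proof is in Appendix A. It uses classical periodic averaging (Sanders, Verhulst & Murdock 2007). Bambusi & Ponno (2006) derived a pair of KdV equations from a lattice in a similar way.

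## 3. Results

### 3.1. Steady waves of the leading-order system

The field $X_0$ gives two uncoupled, Galerkin-truncated KdV equations (cf. Majda, Moore & Qi 2019). Strong damping thus acts first as a truncation, as in Frisch *et al.* (2008). This flow conserves $h$ and the norm in each direction, so it provides a baseline with no transfer between directions.

A *stable branch* is a smooth curve $\phi^e\in\mathcal V$, with $e$ in a compact interval of $(0,\infty)$, such that:

- $\|\phi^e\|^2=e$ and $\nabla h(\phi^e)=c(e)\phi^e$;
- the operator $\mathcal L_e=c(e)-h''(\phi^e)$ is positive or negative definite on $Z_e=\{\phi^e,\phi^e_x\}^\perp\subset\mathcal V$.

We need two such branches. The first approximates the KdV soliton

$$
S_\kappa(x)=\tfrac43\kappa^2\operatorname{sech}^2\kappa x,\qquad \int_{\mathbb R}S_\kappa^2\,dx=\tfrac{64}{27}\kappa^3,\qquad \hat S_\kappa(K)=\frac{4\pi K}{3\sinh(\pi K/2\kappa)},
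$$

where the hat denotes the Fourier transform. On the periodic domain, the argument of $S_\kappa$ is reduced to $[-L/2,L/2]$.

**Lemma 1.** *Let $\kappa$ range over a compact interval of $(0,\infty)$. If $\min(L,k_c)$ is large, there are even solutions $Q_\kappa\in\mathcal V$ of $\nabla h(Q_\kappa)=\tfrac23\kappa^2Q_\kappa$ that form a stable branch. As $\min(L,k_c)\to\infty$, uniformly in $\kappa$,*

$$
\|Q_\kappa-S_\kappa\|_{H^1}\to0,\qquad \frac{d}{d\kappa}\|Q_\kappa\|^2\to\tfrac{64}{9}\kappa^2,
$$

*and $\|Q_\kappa\|_{H^j}$ stays bounded for every $j$.*

**Lemma 2.** *The wave trains $a\cos k_cx$ form a stable branch on any compact range of $a>0$ where $81a^2<4k_c^3k_L$.*

Both lemmas are proved in Appendix B.

### 3.2. Growth of a champion soliton

We call data in $\mathcal V\times\mathcal V$ *$\rho$-close* if, for some phase $\theta_0$,

$$
\|r(\cdot,0)-Q_{\kappa_0}\|+\|l(\cdot,0)-a_0\cos(k_cx+\theta_0)\|\le\rho .
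$$

Such data consist of a seed soliton, an opposing wave train and an arbitrary small disturbance. The disturbance may be a random field travelling in both directions. The significant wave height is $H_s=4\|\eta\|/\sqrt L$.

**Theorem 1.** *Let $0<\kappa_0<\kappa_1$ and $\delta>0$.*

***(a) Threshold filter.*** *Fix $p\ge4$, $\nu>0$ and $a_0>0$. Set $k_c=m$, $L=2\pi m^2$ and $D_k=\nu\max(|k|-k_c,0)^p$. Let $\kappa(s)$ solve*

$$
\frac{d\kappa}{ds}=a_0^2\,\Gamma(\kappa),\qquad 
\Gamma(\kappa)=\frac{\pi}{32\kappa^2}\int_0^\infty\frac{\nu K^{p+1}\,dK}{(4+\nu^2K^{2p-2})\sinh^2(\pi K/2\kappa)}>0, \tag{3.1}
$$

*with $\kappa(0)=\kappa_0$. Let $s_1$ be the finite time at which $\kappa=\kappa_1$.*

*For each sufficiently large integer $m$ there are $\rho,\varepsilon_0>0$ with the following property. If $\varepsilon\le\varepsilon_0$ and the data are $\rho$-close, there are $\xi(t)$ and $\theta(t)$ such that*

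$$
|r-S_{\kappa(s)}(x-\xi)|+|l-a_0\cos(k_cx+\theta)|\le\delta \tag{3.2}
$$

*for all $x$ and all $0\le s=m\varepsilon^2t\le s_1$.*

***(b) The filter of SNSP.*** *Fix a constant $\Delta t>0$. Set $k_c=m$, $L=2\pi m$ and*

$$
D_k=\frac1{\Delta t}\Big|\frac{k}{k_c+k_L}\Big|^{\beta_2},\qquad a_0^2=\frac{64k_c}{27\pi}(\kappa_1^3-\kappa_0^3).
$$

*Let $\kappa(\tau)$ solve*

$$
\frac{d\kappa}{d\tau}=\frac{8\Delta t}{27\pi^2}(\kappa_1^3-\kappa^3),\qquad\kappa(0)=\kappa_0. \tag{3.3}
$$

*For each sufficiently large integer $m$ there are $\rho,\varepsilon_0>0$ with the following property. Let $\varepsilon\le\varepsilon_0$, let $\beta_2\ge4$ be so large that $D_{k_c}\le\varepsilon^3$, and let the data be $\rho$-close. Then, for some $\xi(t)$,*

$$
|r-S_{\kappa(\tau)}(x-\xi)|\le\delta\qquad\text{for all }x\text{ and }0\le\tau=\varepsilon^2t\le2m .
$$

*For $m\le\tau\le2m$ we also have $|\eta-S_{\kappa_1}(x-\xi)|\le\delta$ and $\eta_{\max}/H_s\ge1/\delta$.*

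In part (a), $\eta=r+l$ satisfies

$$
\max|\eta|\le a_0+\tfrac43\kappa_0^2+\delta\quad(s=0),\qquad \max\eta\ge\tfrac43\kappa_1^2-a_0-\delta\quad(s=s_1).
$$

Throughout, $H_s\le2\sqrt2\,a_0+5\delta$ for large $m$. Since $\kappa_0$ and $\kappa_1$ are free, we obtain the following.

**Corollary.** *For every $M$ there are a domain, a non-decreasing high-wavenumber filter and an open set of data in $\mathcal V\times\mathcal V$ such that, for all small $\varepsilon$, the solution develops a single soliton with*

$$
\eta_{\max}\ge M\max_x|\eta(x,0)|,\qquad \eta_{\max}\ge MH_s .
$$

*The seed soliton can be arbitrarily low compared with the surrounding waves.*

Part (b) describes intensification followed by a long quasi-steady stage. The train is exhausted, and the champion is left with

$$
\kappa_1^3=\kappa_0^3+\frac{27\pi a_0^2}{64k_c}.
$$

The soliton's own amplification $(\kappa_1/\kappa_0)^2$ is again arbitrary. In this case, however, the initial train is higher than the final soliton.

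The growing object is also a soliton in the spectral sense used by SNSP. At speed $c_s=1+\varepsilon\mu$, Kaup's eigenvalue problem reads

$$
\Psi_{xx}+\Big[\tfrac32(r-\mu)-\tfrac{3\varepsilon}{4}\big(\mu-\tfrac12u\big)^2\Big]\Psi=0 .
$$

Its leading potential $\tfrac32r$ is uniformly close to $2\kappa^2\operatorname{sech}^2\kappa(x-\xi)$, whose only bound state has $\mu=\tfrac23\kappa^2$.

### 3.3. Mechanism of the energy transfer

A right-going mode $K$ and a left-going mode $k$ force a bound wave at $q=K+k$. If $q$ lies in the damped band, the phase of that wave is shifted, and its reaction on the two parent modes does net work. For $0<K,k\le k_c$ and $q>k_c$, define

$$
T(K,k)=\frac{4(k-K)\,q^2D_q}{(D_q^2+4K^2)(D_q^2+4k^2)},
$$

and set $T=0$ when $q\le k_c$. Define also

$$
\Lambda(V)=L\sum_{|q|>k_c}\lambda_q|(V^2)_q|^2,\qquad 
\lambda_q=\frac{q^2}{8}\Big(\frac9{D_q}-\frac{D_q}{D_q^2+4q^2}\Big)\in\Big(0,\frac{9q^2}{8D_q}\Big].
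$$

**Theorem 2.** *For all the data and filters of Proposition 1, the energies $e_+=\|V\|^2$ and $e_-=\|W\|^2$ obey*

$$
e_\pm(t)=e_\pm(0)+\varepsilon^2\int_0^t\mathcal G_\pm(V,W)\,dt'+O(\varepsilon),
$$

*where*

$$
\begin{aligned}
\mathcal G_+&=L\sum_{K,k>0}K\,T(K,k)|V_K|^2|W_k|^2-\Lambda(V),\\
\mathcal G_-&=-L\sum_{K,k>0}k\,T(K,k)|V_K|^2|W_k|^2-\Lambda(W).
\end{aligned}\tag{3.4}
$$

The proof is in Appendix A, and it makes no statistical assumption. Since $T$ has the sign of $k-K$, the longer wave of each interacting pair gains and the shorter one loses. The two energy changes are in the Manley–Rowe proportion $K:k$, and their difference is dissipated. In particular, $\mathcal G_++\mathcal G_-\le0$.

An energy gain does not by itself show that a soliton keeps its shape. That is supplied by the next result, proved in Appendix C.

**Proposition 2.** *Let $\phi_\pm^e$, $e\in I_\pm$, be stable branches. Suppose that a solution of*

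$$
\frac{d\bar e_\pm}{d\tau}=\mathcal G_\pm\big(\phi_+^{\bar e_+},\phi_-^{\bar e_-}\big) \tag{3.5}
$$

*stays in $I_+\times I_-$, at distance at least $\delta_0>0$ from its boundary, for $0\le\tau\le\tau_*$. Let $r,l\in\mathcal V$ start within $\rho$ of translates of $\phi_\pm^{\bar e_\pm(0)}$.*

*If $\rho$ and $\varepsilon$ are small, then for $t\le\tau_*/\varepsilon^2$ the fields $r$ and $l$ remain uniformly within $C(\rho+\sqrt\varepsilon)$ of translates of $\phi_\pm^{\bar e_\pm(\varepsilon^2t)}$. The constant $C$ and the smallness thresholds depend only on $L,k_c,d,\tau_*,\delta_0$ and the branches.*

**Proof of Theorem 1.** For fixed $m$, both filters are admissible with $d$ independent of $\varepsilon$ and $\beta_2$. We use the branch $Q=Q_\kappa$ with $\kappa_0/2\le\kappa\le2\kappa_1$, and the branch $a\cos k_cx$ with $a\le2a_0$. For large $m$ the condition of Lemma 2 holds, because $k_c^3k_L$ equals $m$ in (a) and $m^2$ in (b).

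The train has $|W_{k_c}|^2=a^2/4$ and $\|W\|^2=La^2/2$. With $T_K=T(K,k_c)$, system (3.5) therefore becomes

$$
\begin{aligned}
\frac{d\|Q\|^2}{d\tau}&=\frac{a^2L}{4}\sum_{K>0}KT_K|Q_K|^2-\Lambda(Q),\\
\frac{da^2}{d\tau}&=-\frac{a^2k_c}{2}\sum_{K>0}T_K|Q_K|^2-\frac{\lambda_{2k_c}a^4}{4}.
\end{aligned}\tag{3.6}
$$

Once $m$ is fixed, the error in Proposition 2 can be made as small as we wish. It remains to analyse (3.6) for large $m$.

Only modes $m<|q|\le2m$ contribute to $\Lambda(Q)$. On them $\lambda_q\le Cm^{2p+2}$ in (a) and $\lambda_q\le Cm^2$ in (b). The $H^j$ bounds of Lemma 1 then give $\Lambda(Q)=O(m^{-N})$ for every $N$.

*Part (a).* Put $w(K)=\nu K^p/(\nu^2K^{2p}+4K^2)$. Both $w$ and $Kw$ are bounded. Since $(m-K)(m+K)^2\le2m^3$, we have $0\le T_K/m\le2w(K)$. Also $T_K/m\to w(K)$ locally uniformly in $K>0$.

Because $KT_K/m$ is bounded, Parseval's identity and Lemma 1 let us replace $Q_K$ by $\hat S_\kappa(K)/L$ with error $o(1)$. The resulting Riemann sum gives

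$$
\frac L4\sum_{K>0}K\frac{T_K}{m}|Q_K|^2\longrightarrow\frac1{8\pi}\int_0^\infty Kw(K)\hat S_\kappa(K)^2\,dK=\tfrac{64}{9}\kappa^2\,\Gamma(\kappa),
$$

uniformly in $\kappa$. Moreover,

$$
\sum_{K>0}T_K|Q_K|^2\le \frac{Cm\|Q\|^2}{L}=O(m^{-1}),\qquad \lambda_{2k_c}=O(m^{2-p}).
$$

In the time $s=m\tau$, system (3.6) therefore reads

$$
\frac{d\kappa}{ds}=a^2\Gamma(\kappa)+o(1),\qquad \frac{da^2}{ds}=O(m^{-1}).
$$

Its solution converges to $(\kappa(s),a_0)$ on $[0,s_1]$. Since $Q_\kappa-S_\kappa\to0$ uniformly, Proposition 2 yields (3.2).

*Part (b).* At fixed $m$, the condition $D_{k_c}\le\varepsilon^3$ forces $\beta_2\to\infty$ as $\varepsilon\to0$. Then $D_{k_c+k_L}=1/\Delta t$, while $D_q\to\infty$ for all larger $q$. Hence $T_K\to0$ for $K\ge2k_L$, and $\lambda_{2k_c}\to0$. Solutions of (3.6) converge on $[0,2m]$ to those of the system with these terms removed, so it suffices to study that system.

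As $m\to\infty$ we have $k_LT_{k_L}\to\Delta t$. The equation for $Q$ gives

$$
\big(\tfrac23\kappa^2+\tfrac16k_L^2\big)LQ_{k_L}=\tfrac34\int Q^2\cos k_Lx\,dx\longrightarrow\tfrac{16}{9}\kappa^3,
$$

so $LQ_{k_L}\to8\kappa/3$. With $b=a^2/m$, we obtain

$$
\frac{d}{d\tau}\big(\|Q\|^2+\pi b\big)=O(m^{-N}),\qquad \frac{db}{d\tau}=-\Big(\frac{8\Delta t}{9\pi^2}+o(1)\Big)\kappa^2b .
$$

Thus, uniformly on $[0,2m]$, the parameter $\kappa$ stays in the chosen range and

$$
\tfrac{64}{27}\kappa^3+\pi b=\tfrac{64}{27}\kappa_1^3+o(1),\qquad 0<b\le b(0)e^{-c\tau},
$$

with $c>0$ independent of $m$. Eliminating $b$ gives convergence to (3.3) on bounded intervals. The exponential decay of $b$ makes this convergence uniform on $[0,2m]$.

For $\tau\ge m$, the amplitude $a$ is exponentially small in $m$. Proposition 2 then gives $\eta_{\max}\to\tfrac43\kappa_1^2$ and $H_s=O(m^{-1/2})$, which completes the proof. ∎

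## 4. Discussion & Conclusion

We have proved that a filter which only damps high wavenumbers can amplify a KB soliton by any factor and turn it into a rogue wave. The growth follows the explicit laws (3.1) and (3.3), and the energy comes from shorter waves travelling the other way.

SNSP attribute their champions to overtaking collisions, with random waves acting as a catalyst. The route established here is different, since one soliton suffices and the background supplies the energy directly. The transfer in (3.4) requires $K+k>k_c$, and broad solitons have exponentially little energy at such wavenumbers. This is consistent with their observation that solitons alone did not produce a champion.

For small $\kappa$, (3.1) gives $\Gamma\propto\kappa^p$, so a higher soliton has a larger relative growth rate. This suggests that the highest of several solitons would pull away from the rest. We have proved the law only for one seed.

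Our results have further limits. The thresholds $\rho$ and $\varepsilon_0$ are not quantified and may be very small. Part (b) needs a large exponent $\beta_2$. The balance (3.4) holds for broad random seas, but preservation of the soliton shape is proved only near a regular train. Finally, the mechanism needs both directions of propagation, so it does not explain the unidirectional KdV simulation of SNSP.

## Appendix A. Proof of Proposition 1 and Theorem 2

Write (2.3) as $U_t=AU+\varepsilon B(U)-DU$, where $U=(r,l)$, $A=\operatorname{diag}(-\partial_x,\partial_x)$ and $B=(-f_x,g_x)$. Split $U=z+y$ with $z=\Pi U$. Constants below depend only on $L,k_c,d,R_0$ and $\tau_*$.

**The damped modes.** Let $|U|_*=\sup_{q\ne0}q^6|U_q|$. The convolution bound $\sum_{j\neq0,q}j^{-6}(q-j)^{-6}\le Cq^{-6}$ gives, on bounded sets,

$$
|B(U)_q-B(U')_q|\le C|q|^{-3}|U-U'|_* . \tag{A1}
$$

By (2.2), $|q|^3\int_0^te^{-D_qs}ds\le Ct^{1/4}$ for $t\le1$. The Duhamel map is therefore a contraction for short times, and the solution continues while $|U|_*$ is bounded.

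We work on the maximal interval on which $t\le\tau_*/\varepsilon^2$, $\|z\|\le R_0+1$ and $|y|_*\le1$. Since $y(0)=0$, Duhamel's formula gives

$$
D_q|y_q|\le C\varepsilon|q|^{-3},\qquad |y|_*\le C\varepsilon. \tag{A2}
$$

Define

$$
Y(z)=\int_0^\infty e^{s(A-D)}(1-\Pi)B(e^{-sA}z)\,ds .
$$

This is a quadratic polynomial in $z$, supported in $k_c<|q|\le2k_c$. The coefficients of both $Y$ and $DY$ are bounded, and

$$
Y'(z)Az=(A-D)Y+(1-\Pi)B(z).
$$

The difference $v=y-\varepsilon Y(z)$ thus satisfies

$$
v_t=(A-D)v+\varepsilon(1-\Pi)\big[B(z+y)-B(z)\big]-\varepsilon Y'(z)(z_t-Az).
$$

Since $z_t-Az=O(\varepsilon)$, bounds (A1) and (A2) show that the forcing of mode $q$ is $O(\varepsilon^2|q|^{-3})$. As $v(0)=-\varepsilon Y(z(0))$, we find

$$
D_q|v_q|\le C|q|^{-3}(\varepsilon^2+\varepsilon e^{-\sigma t}). \tag{A3}
$$

Consequently,

$$
z_t=Az+\varepsilon\Pi B(z)+\varepsilon^2\Pi B'(z)Y(z)+O(\varepsilon^3+\varepsilon^2e^{-\sigma t}). \tag{A4}
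$$

**Averaging.** The group $e^{tA}$ has period $L$. For a polynomial vector field $X$, put

$$
\bar X(z)=\frac1L\int_0^Le^{-sA}X(e^{sA}z)\,ds,\qquad 
\chi(z)=\frac1L\int_0^Ls\,e^{-sA}(X-\bar X)(e^{sA}z)\,ds .
$$

Integration by parts gives $\chi'(z)Az-A\chi=X-\bar X$. The substitution $z\mapsto z+\varepsilon^j\chi(z)$ therefore replaces a term $\varepsilon^jX$ by $\varepsilon^j\bar X$, and otherwise changes only higher orders.

Apply this to (A4) with $j=1$ and then $j=2$, and write the new variable as $e^{tA}(V,W)$. The averaged fields commute with $e^{tA}$ and with simultaneous translations. Together these generate all independent translations of $V$ and $W$. The cross terms of $\Pi B$ average to zero because the means vanish, which leaves $X_0$. This proves (2.4) on our interval.

**The energy balance.** Let $E_\pm=(H\pm P)/2$, so that $E_\pm=e_\pm+O(\varepsilon)$. We have the exact identities

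$$
\dot E_+=-2\langle r,Dr\rangle-\varepsilon\langle f,Dr\rangle-\varepsilon\langle g,Dl\rangle,\qquad 
\dot E_-=-2\langle l,Dl\rangle-\varepsilon\langle f,Dr\rangle-\varepsilon\langle g,Dl\rangle .
$$

All the sums converge by (A2). Modes $|k|\le k_c$ contribute $O(\varepsilon^3)$. Writing $Y=(Y^r,Y^l)$ and using (A2) and (A3), we get

$$
\dot E_\pm=\varepsilon^2N_\pm(z)+O(\varepsilon^3+\varepsilon^2e^{-\sigma t}),
$$

$$
N_+=-2\langle Y^r,DY^r\rangle-\langle f(z),DY^r\rangle-\langle g(z),DY^l\rangle .
$$

The expression for $N_-$ has $Y^l$ in place of $Y^r$ in the first term.

Over one period $L$, the fields $V$ and $W$ change by $O(\varepsilon)$. We may therefore replace $N_\pm$ by its average along $e^{tA}(V,W)$, at a total cost $O(\varepsilon)$ in $E_\pm$.

To compute the average, expand $f$ and $g$ in harmonics $e^{i(qx-\Omega t)}$ with $|q|>k_c$. A harmonic with amplitudes $\hat f,\hat g$ produces

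$$
\hat Y^r=\frac{-iq\hat f}{D_q+i(q-\Omega)},\qquad \hat Y^l=\frac{iq\hat g}{D_q-i(q+\Omega)} .
$$

It follows that

$$
\operatorname{Re}\big(\hat f\,\overline{\hat Y^r}\big)=-(1-\Omega/q)|\hat Y^r|^2,\qquad 
\operatorname{Re}\big(\hat g\,\overline{\hat Y^l}\big)=-(1+\Omega/q)|\hat Y^l|^2 .
$$

The harmonic thus contributes

$$
\mp LD_q(1\pm\Omega/q)\big(|\hat Y^r|^2-|\hat Y^l|^2\big) \tag{A5}
$$

to the average of $N_\pm$. The harmonics are as follows.

| Source | $\Omega$ | $\hat f$ | $\hat g$ |
|---|---|---|---|
| $V^2$ | $q$ | $\tfrac34(V^2)_q$ | $-\tfrac14(V^2)_q$ |
| $W^2$ | $-q$ | $-\tfrac14(W^2)_q$ | $\tfrac34(W^2)_q$ |
| $V_KW_k$, $q=K+k$ | $K-k$ | $-\tfrac12V_KW_k$ | $-\tfrac12V_KW_k$ |

Their pairs $(q,\Omega)$ are distinct because $K,k\ne0$, so there are no cross terms. The first row gives $-\Lambda(V)$ in $\mathcal G_+$ and nothing in $\mathcal G_-$. The second row gives $-\Lambda(W)$ in $\mathcal G_-$ and nothing in $\mathcal G_+$.

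In the third row, $K$ and $k$ have the same sign. Here $1+\Omega/q=2K/q$, $1-\Omega/q=2k/q$, and

$$
|\hat Y^r|^2-|\hat Y^l|^2=\frac{q^2(K^2-k^2)\,|V_K|^2|W_k|^2}{(D_q^2+4K^2)(D_q^2+4k^2)} .
$$

Inserting this in (A5) and adding the two signs of $(K,k)$ gives (3.4).

Finally, $\mathcal G_++\mathcal G_-\le0$ implies $\|z\|^2\le R_0^2+O(\varepsilon)$. Together with (A2), this shows that the interval extends to $\tau_*/\varepsilon^2$. ∎

## Appendix B. The two stable branches

**Proof of Lemma 1.** Put $c=\tfrac23\kappa^2$ and $S=S_\kappa$, so that $\tfrac16S_{xx}+\tfrac34S^2=cS$. We use the classical coercivity of $\mathcal L=c-\tfrac16\partial_x^2-\tfrac32S$ on the line (Benjamin 1972; Bona 1975; Weinstein 1986). For some $\gamma>0$ and all $w\in H^1(\mathbb R)$,

$$
\langle\mathcal Lw,w\rangle\ge\gamma\|w\|_{H^1}^2-\gamma^{-1}\big(\langle w,S\rangle^2+\langle w,S_x\rangle^2\big). \tag{B1}
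$$

By scaling, $\gamma$ is uniform for $\kappa$ in a compact interval.

To transfer (B1) to the periodic domain, choose $\chi_1^2+\chi_2^2=1$ with derivatives $O(1/L)$. Take $\chi_1=1$ for $|x|\le L/8$ and $\chi_1=0$ for $|x|\ge L/4$. Then

$$
\langle\mathcal Lw,w\rangle=\sum_j\langle\mathcal L\chi_jw,\chi_jw\rangle+O(L^{-2})\|w\|^2 .
$$

Apply (B1) to $\chi_1w$, and use $S=o(1)$ on the support of $\chi_2$. This gives (B1) for periodic $w$, with a smaller $\gamma$. The inequality persists when $S$ is replaced by a function within $o(1)$ of it in $H^1$.

Let $\tilde S\in\mathcal V$ have Fourier coefficients $\hat S_\kappa(k)/L$. Then $\tilde S-S$ and its $\kappa$-derivative tend to zero in $H^2$ over a period. Hence the residual $\nabla h(\tilde S)-c\tilde S$ tends to zero in $L^2$.

Consider $\tilde{\mathcal L}=c-h''(\tilde S)$ on even elements of $\mathcal V$. It is uniformly positive on $\tilde S^\perp$ by (B1), while

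$$
\langle\tilde{\mathcal L}\tilde S,\tilde S\rangle\to-\tfrac34\int S^3\,dx<0 .
$$

By the min–max principle in the $H^1$ inner product, its inverse is uniformly bounded from $H^{-1}$ to $H^1$. The equation for $Q=\tilde S+v$ is

$$
\tilde{\mathcal L}v=\nabla h(\tilde S)-c\tilde S+\tfrac34\Pi v^2 .
$$

Contraction gives a solution $v=o(1)$ in $H^1$, smooth in $\kappa$. By (B1), $c-h''(Q)$ is positive definite on $\{Q,Q_x\}^\perp$.

Differentiating the equation for $Q$ gives $(c-h''(Q))\partial_\kappa Q=-\tfrac43\kappa Q$. The function $\partial_\kappa\tilde S$ satisfies the same equation up to $o(1)$, so $\partial_\kappa(Q-\tilde S)\to0$ in $H^1$. Therefore $d\|Q\|^2/d\kappa\to\tfrac{64}9\kappa^2>0$, and the family can be parametrised by $e$.

Lastly, $(c-\tfrac16\partial_x^2)Q=\tfrac34\Pi Q^2$ implies $\|Q\|_{H^{j+2}}\le C_j\|Q\|_{H^j}^2$ for $j\ge1$. This gives the higher bounds. ∎

**Proof of Lemma 2.** Since $\Pi\cos^2k_cx=0$, the train is steady with $c=-k_c^2/6$. The space $Z_e$ consists of the modes $0<|k|<k_c$. With $k'=k_c-k$ and $\mu_k=(k_c^2-k^2)/3$,

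$$
-\frac1L\langle\mathcal L_ew,w\rangle=\sum_{0<k<k_c}\Big[\tfrac12\mu_k|w_k|^2+\tfrac12\mu_{k'}|w_{k'}|^2+\tfrac32a\operatorname{Re}(w_kw_{k'})\Big].
$$

This form is positive definite if $9a^2/4<\mu_k\mu_{k'}$ for every $k$. That condition follows from the hypothesis, because

$$
\mu_k\mu_{k'}=\tfrac19kk'(2k_c^2+kk')\ge\tfrac19k_c^3k_L .\qquad∎
$$

## Appendix C. Proof of Proposition 2

Near a stable branch, use the local coordinates

$$
V=\big[(1-\|w_+\|^2/e_+)^{1/2}\phi_+^{e_+}+w_+\big](\cdot-\xi_+),\qquad w_+\in Z_{e_+},
$$

and likewise for $W$. Write $e=(e_+,e_-)$, and express $w=(w_+,w_-)$ in a smooth orthonormal frame. We argue as long as $w$ is small and $e\in I_+\times I_-$.

By translation symmetry, $X_0$ and $X_1$ do not depend on $\xi_\pm$ in these coordinates. Also, $X_0$ conserves $e$ and leaves $w=0$ invariant. Hence (2.4) gives

$$
\dot e=O(\varepsilon^2),\qquad \dot w=\varepsilon\mathsf M(e)w+O(\varepsilon|w|^2+\varepsilon^2). \tag{C1}
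$$

The two diagonal blocks of $\mathsf M$ are $\pm\partial_x\mathcal L_e$, projected onto $Z_e$.

The matrix $\mathsf M$ is invertible. To see this, let $w\in Z_e$ be in the kernel of one block, so that $\partial_x\mathcal L_ew$ lies in the span of $\phi^e$ and $\phi^e_x$. It is orthogonal to $\phi^e$ because $\mathcal L_e\phi_x^e=0$. It is therefore a multiple of $\phi_x^e$, and $\mathcal L_ew$ is a multiple of $\phi^e$. Then $\langle\mathcal L_ew,w\rangle=0$, and definiteness gives $w=0$.

Next,

$$
h(\phi_+^{e_+})-h(V)=\tfrac12\langle\mathcal L_{e_+}w_+,w_+\rangle+O(|w_+|^3),
$$

and similarly for $W$. Add these two differences, with signs chosen to make each non-negative. The result $F(e,w)$ is comparable to $|w|^2$, has gradient $O(|w|)$, and is conserved by $X_0$. Thus, for a smooth vector $\mathsf b(e)$,

$$
\dot F=\varepsilon^2\,\mathsf b(e)\cdot w+O(\varepsilon^2|w|^2+|R|).
$$

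We remove the linear term by setting $\tilde F=F-\varepsilon\,\mathsf b\cdot\mathsf M^{-1}w$. By (C1),

$$
\frac{d\tilde F}{dt}=O(\varepsilon^2|w|^2+\varepsilon^3+|R|),\qquad \tilde F=F+O(\varepsilon).
$$

Since $\int|R|\,dt=O(\varepsilon)$, Gronwall's inequality on $[0,\tau_*/\varepsilon^2]$ gives $|w|^2\le C(\rho^2+\varepsilon)$.

Theorem 2 now shows that $e$ satisfies the integral form of (3.5) with error $O(\rho+\sqrt\varepsilon)$. A second use of Gronwall's inequality gives

$$
|e(t)-\bar e(\varepsilon^2t)|\le C(\rho+\sqrt\varepsilon).
$$

For small $\rho$ and $\varepsilon$, the solution therefore never leaves the coordinate neighbourhood. Proposition 1 transfers the estimate to $r$ and $l$. ∎
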